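\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the asymptotic normality of the Parzen-Rosenblatt estimator for strongly mixing random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of El Machkouri's central limit theorem for the kernel density estimator of a strongly mixing random field, with the same mixing condition and the same minimal conditions on the bandwidth. Two telescoping identities show that the characteristic function is asymptotically that of an independent sample. For bounded kernels, the case covered by the original proof, the argument takes about a page. One variance bound extends it to the square integrable kernels of the original statement. Like the original proof, ours uses a bound on the joint densities which is uniform in the lag. The original statement omits this uniformity, and we show that it is false without it.

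\smallskip\noindent
\emph{Short title:} A short proof for kernel estimators on random fields.
\end{abstract}

\section{Introduction and main result}

The kernel estimator of a density $f$ goes back to Rosenblatt \cite{Ros} and Parzen \cite{Parzen}. For $n$ independent observations, Parzen showed that it is asymptotically normal as soon as the bandwidth satisfies $b_n\to0$ and $nb_n\to\infty$. Strongly mixing sequences were treated by Bosq, Merlev\`ede and Peligrad \cite{BMP} and strongly mixing random fields by Tran \cite{Tran}, in both cases with further restrictions on $b_n$. El Machkouri \cite{EM} removed these restrictions by adapting the version of Lindeberg's method due to Dedecker \cite{Ded}. The same scheme was later applied to deconvolution \cite{EGEM} and to frequency polygons \cite{EM2}. It replaces the summands one at a time by Gaussian variables. One must then control several Taylor remainders and prove a weighted law of large numbers for the squared summands.

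These steps disappear if the field is compared with an independent sample from $f$, through characteristic functions. The comparison involves only pairs of distinct sites, and its error is bounded by the series which already appears in the computation of the asymptotic variance. The only Taylor expansion left concerns a single random variable.

The ingredients are known. The closest earlier work is that of Bardet, Doukhan, Lang and Ragache \cite{BDLR}. They reduce the central limit theorem to a sum of covariances of complex exponentials and, simplifying \cite{CPD}, apply this to Lipschitz kernels and weakly dependent time series. Our argument may be viewed as a spatial, strongly mixing counterpart of theirs. Comparing a characteristic function with the product of the marginal ones by a sum over pairs is the idea of Newman's inequality for associated variables \cite{Newman}. Telescoping over sites sorted by distance comes from \cite{Ded} and is used in \cite{EM} for the remote sites. Our observation is that, applied to exponentials and to all the sites, this one step handles all the dependence.

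Let $d\geq1$ and let $(X_i)_{i\in\Z^d}$ be real random variables with a common density $f$. For two $\sigma$-algebras $\U$ and $\V$, put
$$
\alpha(\U,\V)=\sup\{|\P(A\cap B)-\P(A)\P(B)|\,:\,A\in\U,\ B\in\V\}.
$$
With $|\cdot|$ the maximum norm on $\Z^d$, the mixing coefficients of the field are
$$
\alpha_{1,\infty}(m)=\sup_{i\in\Z^d}\alpha\big(\sigma(X_i),\,\sigma(X_j:|j-i|\geq m)\big),\qquad m\geq1.
$$
The estimator based on the observations in $\Lambda_n=\{1,\dots,n\}^d$ is
$$
f_n(x)=\frac1{n^db_n}\sum_{i\in\Lambda_n}\K\Big(\frac{x-X_i}{b_n}\Big).
$$
The hypotheses are as follows.
\begin{itemize}
\item[\textbf{(A1)}] The density $f$ is continuous and positive.
\item[\textbf{(A2)}] For $i\neq j$ the pair $(X_i,X_j)$ has a density $f_{i,j}$, and $\sup_{i\neq j}f_{i,j}$ is locally bounded.
\item[\textbf{(A3)}] The probability kernel $\K$ is square integrable and compactly supported.
\item[\textbf{(A4)}] $b_n\to0$ and $n^db_n\to\infty$.
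\end{itemize}

\begin{Th}\label{main}
Suppose that \textbf{\emph{(A1)}}--\textbf{\emph{(A4)}} are satisfied and that
\begin{equation}\label{mix}
\sum_{m\geq1}m^{2d-1}\alpha_{1,\infty}(m)<\infty.
\end{equation}
If $x_1,\dots,x_k$ are distinct real numbers, then
\begin{equation}\label{clt}
(n^db_n)^{1/2}\big(f_n(x_l)-\E f_n(x_l)\big)_{1\leq l\leq k}
\ \xrightarrow[n\to\infty]{\mathcal L}\ \mathcal N(0,V),
\end{equation}
where $V$ is diagonal and $v_{ll}=f(x_l)\int_\R\K^2(u)\,du$.
\end{Th}

\noindent\textbf{Remark 1.} This is Theorem 1 of \cite{EM}, with one necessary correction. There, \textbf{(A2)} only asks that each $f_{0,j}$ be continuous. However, the resulting estimate $\E|\Delta_0\Delta_j|=O(b_n)$ of \cite[Lemma 1]{EM} is summed over a growing set of lags, so it is used uniformly in $j$. The uniformity is stated explicitly in the later paper \cite{EM2}. For bounded kernels we use \textbf{(A2)} only through this same uniform estimate, written for uncentered variables. No proof can do without some uniformity, because of the following example.

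\begin{Prop}\label{example}
Let $d=1$, $\K=\frac12\ind_{[-1,1]}$ and $b_n=n^{-3/4}$. There is a stationary sequence satisfying \textbf{\emph{(A1)}} and \eqref{mix}, with $f_{0,j}$ continuous for every $j\neq0$, such that $(nb_n)^{1/2}(f_n(0)-\E f_n(0))$ tends to $-\infty$ in probability along a subsequence.
\end{Prop}

\noindent\textbf{Remark 2.} Although \textbf{(A3)} allows unbounded kernels, the proof in \cite{EM} relies on $\|\K\|_\infty<\infty$. Step 1 below therefore replaces the whole of that proof. Step 2 and Lemma \ref{var} serve only to reach unbounded kernels.

\medskip
\noindent\textbf{Remark 3.} We use neither stationarity nor the shape of $\Lambda_n$. For bounded kernels, \eqref{mix} enters only through \eqref{delta} below, where $\alpha_{1,\infty}(m)=o(m^{-2d})$ is enough.

\section{Proofs}

We write $N=n^d$, $b=b_n$ and $\alpha(m)=\alpha_{1,\infty}(m)$. Constants $C$ may change from line to line, but do not depend on $n$ or on the sites. For complex variables, $\Cov(A,B)=\E(AB)-\E A\,\E B$. The only fact about mixing that we need is the classical inequality
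\begin{equation}\label{ibr}
|\Cov(A,B)|\leq16\,\alpha(\U,\V)\,\|A\|_\infty\|B\|_\infty,
\end{equation}
valid when $A$ is $\U$-measurable and $B$ is $\V$-measurable (see \cite{Ibr}; the constant is $4$ for real variables).

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Fix $t\in\R^k$ and put
$$
g_n(z)=\frac1{\sqrt b}\sum_{l=1}^kt_l\,\K\Big(\frac{x_l-z}{b}\Big),\qquad
\eta=\sum_{l=1}^kt_l^2f(x_l)\int_\R\K^2(u)\,du.
$$
The scalar product of $t$ with the vector in \eqref{clt} is
$$
S_n=\frac1{\sqrt N}\sum_{i\in\Lambda_n}\big(g_n(X_i)-\E g_n(X_0)\big).
$$
By L\'evy's continuity theorem, it is enough to prove that $\E e^{\ii S_n}\to e^{-\eta/2}$.

Let $I$ be a compact interval with $x_1,\dots,x_k$ in its interior. By \textbf{(A1)} and \textbf{(A2)}, $f_{i,j}(y,z)\leq Cf(y)f(z)$ on $I^2$. Hence, for every Borel function $g$ vanishing outside $I$,
\begin{equation}\label{pair}
\E|g(X_i)g(X_j)|\leq C\big(\E|g(X_0)|\big)^2,\qquad i\neq j.
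\end{equation}
For large $n$, the $k$ terms of $g_n$ have disjoint supports contained in $I$. The substitutions $z=x_l-bu$ and the continuity of $f$ then give
\begin{equation}\label{mom}
\E g_n^2(X_0)\to\eta\qquad\text{and}\qquad\E|g_n(X_0)|\leq C\sqrt b.
\end{equation}

\medskip
\noindent\emph{Step 1: bounded kernels.} Let $\zeta_i=\exp\big(\ii g_n(X_i)/\sqrt N\big)$, so that
$$
|\zeta_i|=1\qquad\text{and}\qquad|\zeta_i-1|\leq\frac{|g_n(X_i)|}{\sqrt N}\leq\frac C{\sqrt{Nb}}.
$$
Take a finite set $\Gamma\subset\Z^d$ and a site $i\notin\Gamma$. List $\Gamma$ as $j_1,\dots,j_p$ in order of nondecreasing distance from $i$, and let $W_l=\zeta_{j_{l+1}}\cdots\zeta_{j_p}$, with $W_p=1$. Since $W_{l-1}-W_l=(\zeta_{j_l}-1)W_l$, we have
\begin{equation}\label{tele}
\Cov\Big(\zeta_i,\prod_{j\in\Gamma}\zeta_j\Big)=\sum_{l=1}^p\Cov\big(\zeta_i-1,\,(\zeta_{j_l}-1)W_l\big).
\end{equation}
We bound the $l$-th term in two ways. As $|W_l|=1$, its modulus is at most $Cb/N$ by \eqref{pair} and \eqref{mom}. As $(\zeta_{j_l}-1)W_l$ involves only sites at distance at least $|j_l-i|$ from $i$, its modulus is also at most $C\alpha(|j_l-i|)/(Nb)$ by \eqref{ibr}. Thus
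$$
\Big|\Cov\Big(\zeta_i,\prod_{j\in\Gamma}\zeta_j\Big)\Big|\leq\frac{C\delta_n}N,
\qquad\text{where}\quad\delta_n=\sum_{j\neq0}\min\Big(b,\frac{\alpha(|j|)}b\Big).
$$
This series is familiar from variance computations (see \cite{BMP}), and it tends to zero. Indeed, for $\varepsilon>0$ and $M=(\varepsilon/b)^{1/d}$,
\begin{equation}\label{delta}
\delta_n\leq3^d\varepsilon+\frac{M^d}{\varepsilon}\sum_{|j|>M}\alpha(|j|).
\end{equation}
The last term tends to zero, because $M\to\infty$ and $\sum_{j\neq0}|j|^d\alpha(|j|)<\infty$ by \eqref{mix}.

Now let $D(\Gamma)=\E\prod_{j\in\Gamma}\zeta_j-\prod_{j\in\Gamma}\E\zeta_j$. Then $D(\emptyset)=0$ and
$$
D(\Gamma\cup\{i\})=\Cov\Big(\zeta_i,\prod_{j\in\Gamma}\zeta_j\Big)+D(\Gamma)\,\E\zeta_i.
$$
Adding the $N$ sites of $\Lambda_n$ in any order, we get $|D(\Lambda_n)|\leq C\delta_n$. Centering multiplies $D(\Lambda_n)$ by a number of modulus one, so
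$$
\big|\E e^{\ii S_n}-(\E e^{\ii Y_n})^N\big|\leq C\delta_n\to0,
\qquad\text{where}\quad Y_n=\frac{g_n(X_0)-\E g_n(X_0)}{\sqrt N}.
$$
Here $\E Y_n=0$, $N\E Y_n^2\to\eta$ by \eqref{mom}, and $\|Y_n\|_\infty\leq C/\sqrt{Nb}\to0$ by \textbf{(A4)}. Hence $\E e^{\ii Y_n}=1-(\eta+o(1))/(2N)$, whose $N$-th power tends to $e^{-\eta/2}$. This proves the theorem for bounded $\K$. The normalization $\int\K=1$ has not been used.

\medskip
\noindent\emph{Step 2: unbounded kernels.} We truncate the kernel and control the remainder by the next lemma, which is proved in the annex.

\begin{lemma}\label{var}
Under \eqref{mix} and \eqref{pair}, there is a constant $C$ such that, for every finite $\Lambda\subset\Z^d$ and every Borel function $g$ vanishing outside $I$ with $\E g^2(X_0)<\infty$,
$$
\Var\Big(\sum_{i\in\Lambda}g(X_i)\Big)\leq C\,|\Lambda|\,\E g^2(X_0).
$$
\end{lemma}

Define $S_n^L$ and $\eta^L$ like $S_n$ and $\eta$, with $\K\ind_{|\K|\leq L}$ in place of $\K$. Lemma \ref{var} and \eqref{mom}, applied to the kernel $\K\ind_{|\K|>L}$, give $\limsup_n\E(S_n-S_n^L)^2\leq C(\eta-\eta^L)$, with $C$ independent of $L$. Step 1 applies to $S_n^L$, so
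$$
\limsup_{n\to\infty}\big|\E e^{\ii S_n}-e^{-\eta^L/2}\big|\leq C(\eta-\eta^L)^{1/2}.
$$
Since $\eta^L\to\eta$ as $L\to\infty$, the theorem follows.\hfill$\square$

\section{Annex}

\emph{Proof of Lemma \ref{var}.} If $A$ is real, bounded and $\U$-measurable and $Z=\E(A|\V)-\E A$, then $\E Z^2=\Cov(A,Z)\leq32\,\alpha(\U,\V)\|A\|_\infty^2$ by \eqref{ibr}. So for a real, square integrable and $\V$-measurable $B$ we have the standard bound
\begin{equation}\label{ibr2}
|\Cov(A,B)|=|\E(ZB)|\leq6\,\alpha(\U,\V)^{1/2}\|A\|_\infty\|B\|_2.
\end{equation}

We may assume that $\E g^2(X_0)=1$. In the spirit of Rio \cite{Rio}, we cut $g$ at a quantile which depends on the distance between the sites. Let $Q(u)=\inf\{s\geq0:\P(|g(X_0)|>s)\leq u\}$. This function is nonincreasing and, under Lebesgue measure on $(0,1]$, has the law of $|g(X_0)|$. Put $H(u)=u^{-1}\int_0^uQ$ and, for integers $r\geq0$,
$$
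J_r=2^{rd},\qquad q_r=J_r^{-1/2}H(1/J_r),\qquad a_r=J_r\,\alpha(2^r)^{1/2}.
$$
Since $\alpha$ is nonincreasing, \eqref{mix} gives $\sum_ra_r^2<\infty$. Since $H$ is nonincreasing, Hardy's inequality $\int_0^1H^2\leq4\int_0^1Q^2$ (see \cite[Theorem 327]{HLP}) gives
$$
\sum_rq_r^2\leq2\sum_r\int_{1/(2J_r)}^{1/J_r}H^2(u)\,du\leq8.
$$

Fix $r$ and write $g(X_i)=v_i+w_i$, where $v_i=g(X_i)\ind_{|g(X_i)|\leq Q(1/J_r)}$. Then
$$
\|v_i\|_\infty\leq q_rJ_r^{1/2},\qquad\E|w_i|\leq\int_0^{1/J_r}Q=q_rJ_r^{-1/2},\qquad\E w_i^2\leq1.
$$
The set $R_i=\{j\in\Lambda:2^r\leq|j-i|<2^{r+1}\}$ has at most $4^dJ_r$ elements. Hence, by \eqref{pair},
$$
\E\Big(\sum_{j\in R_i}w_j\Big)^2\leq|R_i|+C|R_i|^2q_r^2/J_r\leq CJ_r.
$$
Using \eqref{pair}, \eqref{ibr2} and \eqref{ibr} respectively, we obtain
\begin{gather*}
\sum_{j\in R_i}\Cov(w_i,w_j)\leq Cq_r^2,\qquad
\Cov\Big(v_i,\sum_{j\in R_i}w_j\Big)\leq Cq_ra_r,\\
\sum_{j\in R_i}\Cov(v_i,v_j)\leq Cq_r^2a_r^2.
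\end{gather*}
By symmetry, $\Cov(w_i,v_j)$ and $\Cov(v_i,w_j)$ have the same sum over $i\in\Lambda$ and $j\in R_i$. As $q_r^2\leq8$, it follows that
$$
\sum_{i\in\Lambda}\sum_{j\in R_i}\Cov\big(g(X_i),g(X_j)\big)\leq C|\Lambda|(q_r^2+a_r^2).
$$
It remains to sum over $r$ and to add the diagonal terms, whose total is at most $|\Lambda|$.\hfill$\square$

\bigskip
\noindent\emph{Proof of Proposition \ref{example}.} For $r\geq1$, let $s_r=4^{r^2}$ and $p_r=2^{-r}s_r^{-4}$. Take independent variables $Z_i$ and $\xi_{i,r}$ ($i\in\Z$, $r\geq1$), where $Z_i$ has the standard normal density $\varphi$ and $\xi_{i,r}$ is Bernoulli with parameter $p_r$. We call $r$ the level of $\xi_{i,r}$. Define a stationary sequence by
$$
X_i=\frac{Z_i}{A_i},\qquad A_i=1+\sum_{r\geq1}s_r^3B_{i,r},\qquad B_{i,r}=\sum_{l=1}^{s_r}\xi_{i-lr,r}.
$$

We first check the hypotheses. As $\E A_0=2$, the density $f(x)=\E(A_0\varphi(A_0x))$ is continuous, positive and at most $1$. For $j\neq0$, the bounded variables $B_{0,r}$ and $B_{j,r'}$ are independent unless $r=r'$ and $r$ divides $j$, which leaves finitely many exceptions. So $\E(A_0A_j)<\infty$, and
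$$
f_{0,j}(x,y)=\E\big(A_0A_j\,\varphi(A_0x)\varphi(A_jy)\big)
$$
is continuous by dominated convergence. Deleting from $A_0$ the levels $r$ with $rs_r\geq m$ makes $X_0$ independent of $(X_j)_{|j|\geq m}$, and changes it with probability at most $\sum_{r:\,rs_r\geq m}s_rp_r$. This sum therefore bounds $\alpha(m)$, and
$$
\sum_{m\geq1}m\,\alpha(m)\leq\sum_{r\geq1}(rs_r)^2s_rp_r<\infty.
$$

Now let $n=s_r^4$ with $r\geq2$, so that $b=s_r^{-3}$ and $nb=s_r$. Let $X_i'$ be obtained from $X_i$ by deleting all the levels $q\geq r$; note that $|X_i|\leq|X_i'|$. Put $T=\sum_{i=1}^n\ind_{|X_i|\leq b}$ and $T'=\sum_{i=1}^n\ind_{|X_i'|\leq b}$. We make three estimates as $r\to\infty$.

First, $X_1,\dots,X_n$ involve at most $n+qs_q\leq2s_q^4$ Bernoulli variables of any level $q\geq r$. Thus
$$
\P(T\neq T')\leq\sum_{q\geq r}2^{1-q}\to0.
$$
Second, $\P(|X_0'|\leq b)\leq2b$, and $X_i'$ and $X_j'$ are independent when $|i-j|\geq rs_{r-1}$. Thus
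$$
\Var T'\leq4rs_{r-1}\,nb=o(4^{-r}s_r^2).
$$
Third, $|X_0|\leq b$ whenever $B_{0,r}\geq1$ and $|Z_0|\leq1$. The event $\{B_{0,r}\geq1\}$ has probability at least $s_rp_r/2$ and is independent of $(Z_0,X_0')$. Thus
$$
\E T-\E T'=n\,\P(|X_0|\leq b<|X_0'|)\geq\frac{ns_rp_r}2\big(\P(|Z_0|\leq1)-2b\big)\geq\frac{2^{-r}s_r}4.
$$
By Chebyshev's inequality, these estimates show that with probability tending to one,
$$
(nb)^{1/2}\big(f_n(0)-\E f_n(0)\big)=\frac{T-\E T}{2\sqrt{s_r}}\leq-\frac{2^{-r}\sqrt{s_r}}{16},
$$
and the right-hand side tends to $-\infty$.\hfill$\square$

\end{document}
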